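\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Con}{\mathfrak{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Optimal sets for unimodal Fourier multipliers]{Optimal concentration and Faber--Krahn inequalities for unimodal Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a unimodal weight on the real line. Among functions of unit $L^2$-norm that vanish outside a set of prescribed measure, we show that $\int w|\widehat u|^2$ is largest when the set is an interval, and only then. We also prove the Faber--Krahn and Saint-Venant inequalities on the line, with their equality cases, for Fourier multipliers whose symbols increase away from the origin. No positivity of the kernel and no homogeneity of the symbol is assumed. In the plane, the concentration and Faber--Krahn inequalities are proved for rotation-invariant sets.

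The results on the line come from a new rearrangement. An inner function attached to the set gives a unitary operator that moves the set onto an interval and does not decrease the energy in any frequency band containing the origin. A spectral factorization then produces a scalar function.
\end{abstract}

\maketitle

\section{The optimal concentration problem for a unimodal weight}

Throughout, the Fourier transform is normalized by
\[
\widehat u(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}\,dx ,
\]
and $w(D)$ is the Fourier multiplier with symbol $w$. For a measurable set $E$ we write $M_E$ for multiplication by $\one_E$, and $L^2(E)$ for the square integrable functions vanishing almost everywhere outside $E$. Sets that differ by a null set are identified.

A \emph{unimodal weight} is a function $w:\R\to[0,\infty)$, not zero almost everywhere, that tends to zero at $\pm\infty$, is nondecreasing on some half-line $(-\infty,\xi_0]$ and is nonincreasing on $[\xi_0,\infty)$. The concentration of $E$ with respect to $w$ is
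\begin{equation}\label{eq:C}
\Con_w(E)=\sup_{0\ne u\in L^2(E)}\frac{\int w|\widehat u|^2}{\int|u|^2}=\|M_Ew(D)M_E\|=\|M_E\,w^{1/2}(D)\|^2 .
\end{equation}
It is the largest fraction of the energy of a signal supported in $E$ that can pass through a filter with power response $w$. The problem is to maximize it when only $|E|$ is prescribed.

\begin{theorem}[Optimal concentration]\label{thm:main}
Let $w$ be a unimodal weight, let $E\subset\R$ be measurable with $0<|E|<\infty$, and let $I$ be an interval of length $|E|$. Then
\[
\Con_w(E)\le\Con_w(I),
\]
with equality only if $E$ is an interval.
\end{theorem}

There is a companion problem for unbounded operators. Call $m:\R\to[0,\infty)$ an \emph{increasing symbol} if it is nonincreasing on $(-\infty,0]$, nondecreasing on $[0,\infty)$, tends to infinity at $\pm\infty$, and has at most polynomial growth. Put $\En_m(u)=\int m|\widehat u|^2$. The first Dirichlet eigenvalue and the torsional rigidity of $m(D)$ on $E$ are
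\[
\Lambda_m(E)=\inf\frac{\En_m(u)}{\|u\|_2^2},\qquad T_m(E)=\sup\frac{|\int u|^2}{\En_m(u)} .
\]
For $m(\xi)=|2\pi\xi|^{2s}$ with $s>0$, we also consider the Poincar\'e--Sobolev constant
\[
S_{s,q}(E)=\sup\frac{\|u\|_q^2}{\En_m(u)} .
\]
In all three cases $u$ ranges over the nonzero functions in $L^2(E)$ of finite energy, with $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\begin{theorem}[Faber--Krahn and Saint-Venant inequalities]\label{thm:FK}
Let $E$ and $I$ be as in Theorem~\ref{thm:main}. For every increasing symbol $m$,
\[
\Lambda_m(E)\ge\Lambda_m(I),\qquad T_m(E)\le T_m(I).
\]
For every $s>0$ and $1\le q\le2$ we also have $S_{s,q}(E)\le S_{s,q}(I)$. Equality in any of these inequalities forces $E$ to be an interval.
\end{theorem}

The definitions of $\Con_w$ and $\Lambda_m$ make sense in the plane, where we take $w$ and $m$ radial, with even profiles of the types described above.

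\begin{theorem}[Rotation-invariant planar sets]\label{thm:plane}
Let $E\subset\R^2$ be measurable and rotation-invariant, with $0<|E|<\infty$, and let $B$ be a disc of the same area. For radial $w$ and $m$ as above,
\[
\Con_w(E)\le\Con_w(B),\qquad \Lambda_m(E)\ge\Lambda_m(B).
\]
\end{theorem}

The competing functions in Theorem~\ref{thm:plane} need not be radial.

Three special cases of Theorems~\ref{thm:main} and \ref{thm:FK} were known, each by its own method. First, if the kernel of $w(D)$ is nonnegative and symmetric decreasing, the inequality follows from Riesz's rearrangement inequality \cite{LL}. Symmetrization likewise covers the fractional Laplacian with $s\le 1$ and related operators; see \cite{BCV,BDVV}. Second, for $m(\xi)=|2\pi\xi|^{2s}$ with $s>1$, Abatangelo and Jarohs \cite{AJ} showed that the P\'olya--Szeg\H{o} inequality fails, and nevertheless proved the Faber--Krahn inequality on the line.

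The third and closest case is that of the indicator of an interval. There the inequality of Theorem~\ref{thm:main} was conjectured by Donoho and Stark \cite{DS89}, who proved it for small time--bandwidth products \cite{DS93}. It was proved in full by Abreu and Speckbacher \cite{AS}, who move groups of zeros of an extremal trigonometric polynomial. Gorbachev and Tikhonov \cite{GT} extended that argument to $L^p$ on the circle and proved uniqueness there. They also report that a revision of \cite{AS} treats a class of de Branges spaces. Zelent \cite{Z} studied stability on the line. We claim no novelty for the statements about indicator weights.

These results leave out most weights and symbols. Examples are trapezoidal and raised cosine weights, the Butterworth weights $(1+\xi^{2n})^{-1}$ with $n\ge2$, and the symbols $(1+\xi^2)^{3/2}$ and $\xi^2+|\xi|^3$. Their kernels do not have the sign needed for symmetrization, and their extremal functions have no finite or discrete set of zeros that determines them. Nor can one integrate the indicator case over the level sets of $w$. That gives only $\Con_w(E)\le\int_0^\infty\Con_{\one_{\{w>t\}}}(I)\,dt$, which is not sharp because each band has its own extremal function. What is needed is a single competitor on $I$ that does at least as well as $u$ in all bands at once. Theorem~\ref{thm:rearr} provides it.

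Two harder questions are not settled here: the case of two arbitrary sets in time and frequency, which would give the sharp form of Nazarov's inequality \cite{N}, and the case of arbitrary sets in higher dimensions.

\medskip
\noindent\textbf{Sources of the ideas.}
The map $\varphi$ of Section~\ref{sec:phi} is classical. It belongs to the measure-preserving transformations of Boole \cite{Boole} and Letac \cite{Letac}, and it is built from the Cauchy transform of $\one_E$, as in the exponential representation of Aronszajn and Donoghue \cite{AD} and the work of Stein and Weiss \cite{SW}. Embedding an operator in a multiple of a model operator is the method of Haagerup and de la Harpe \cite{HH} for nilpotent contractions. For $u=\one_E$, Theorem~\ref{thm:rearr} is a continuous form of Rogosinski's inequality for subordinate functions \cite{R}. Section~\ref{sec:plane} uses spectral averaging for rank-one perturbations \cite{S}. The published results needed in the proofs are stated where they are used.

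\section{The rearrangement problem for frequency bands}

From now until Section~\ref{sec:plane}, $E\subset\R$ has measure $\ell\in(0,\infty)$ and $I=(-\ell/2,\ell/2)$.

\begin{theorem}[Band rearrangement]\label{thm:rearr}
For every nonzero $u\in L^2(E)$ there is $u^\sharp\in L^2(I)$, with $\|u^\sharp\|_2=\|u\|_2$, such that the functions
\[
\Delta_+(b)=\int_b^\infty\bigl(|\widehat u|^2-|\widehat{u^\sharp}|^2\bigr),\qquad
\Delta_-(a)=\int_{-\infty}^{-a}\bigl(|\widehat u|^2-|\widehat{u^\sharp}|^2\bigr)
\]
are nonnegative on $[0,\infty)$ and have the following properties.
\begin{enumerate}
\item If $\Delta_+$ or $\Delta_-$ has two distinct zeros in $(0,\infty)$, then $E$ is an interval.
\item If $E$ is a finite union of intervals and $\Delta_+$ or $\Delta_-$ has a zero in $(0,\infty)$, then $E$ is an interval.
\end{enumerate}
\end{theorem}

Since the two norms agree, for all $a,b\ge0$ we get
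\begin{equation}\label{eq:band}
\int_{-a}^b|\widehat{u^\sharp}|^2-\int_{-a}^b|\widehat u|^2=\Delta_-(a)+\Delta_+(b)\ge0 .
\end{equation}
Both $u$ and $u^\sharp$ are integrable, so their Fourier transforms are continuous. Dividing \eqref{eq:band} by $a+b$ and shrinking the band gives
\begin{equation}\label{eq:mean}
\Bigl|\int u\Bigr|\le\Bigl|\int u^\sharp\Bigr| .
\end{equation}

\begin{remark}
The symmetric decreasing rearrangement of $|u|$ cannot serve as $u^\sharp$. If it could, integration over the bands would give the P\'olya--Szeg\H{o} inequality of every order $s$, contrary to \cite{AJ}. Our $u^\sharp$ is in general not equimeasurable with $u$.
\end{remark}

\section{The inner function of a set}\label{sec:phi}

\subsection{A map from the set to the interval}

For $z$ in the upper half-plane $\C_+$, define
\begin{equation}\label{eq:phi}
h(z)=\int_E\frac{dt}{t-z},\qquad \varphi(z)=\frac\ell2\,\frac{1+e^{h(z)}}{1-e^{h(z)}} .
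\end{equation}
If $E=I$, then $\varphi(z)=z$.

\begin{lemma}\label{lem:phi}
There are $c\in\R$ and a positive singular measure $\mu$ on $\R$ such that
\begin{equation}\label{eq:nev}
\varphi(z)=z+c+\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\mu(t).
\end{equation}
The boundary values of $\varphi$ are real almost everywhere, and $\one_E=\one_I\circ\varphi$ almost everywhere. If $\mu=0$, then $E$ is an interval. If $E$ is a union of at least two, and finitely many, intervals with disjoint closures, then $\mu$ has an atom outside $\overline E$.
\end{lemma}

\begin{proof}
The function $\Im h$ is $\pi$ times the Poisson integral of $\one_E$, so $0<\Im h<\pi$ in $\C_+$. Hence $e^h$ maps $\C_+$ into itself. So does $\varphi$, because $\zeta\mapsto(1+\zeta)/(1-\zeta)$ is an automorphism of $\C_+$. Dominated convergence gives $iy\,h(iy)\to-\ell$ as $y\to\infty$, and therefore $\varphi(iy)/(iy)\to1$. The Nevanlinna representation of $\varphi$ thus has the form \eqref{eq:nev} with $\mu\ge0$.

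At almost every real point, $h$ and $\varphi$ have finite nontangential limits and $\Im h=\pi\one_E$. So
\[
e^h=\frac{\varphi-\ell/2}{\varphi+\ell/2}
\]
is negative almost everywhere on $E$ and positive almost everywhere off $E$. It follows that $\varphi$ is real almost everywhere, which makes $\mu$ singular, and that $|\varphi|<\ell/2$ exactly on $E$. If $\mu=0$, this says that $E=I-c$.

For the last assertion, take a bounded gap between two consecutive intervals. There $h$ is real and analytic, has positive derivative, and increases from $-\infty$ to $+\infty$. At its zero $p$ the function $\varphi$ has a simple pole, so $\mu(\{p\})>0$.
\end{proof}

\subsection{Comparison of two families of subspaces}

Let $H^2$ be the Hardy space of $\C_+$, identified with the functions in $L^2(\R)$ whose spectrum lies in $[0,\infty)$. For $t\in\R$, introduce the orthogonal projections
\[
\Pi_t\ \text{ onto }\ e^{2\pi itx}H^2,\qquad \Pi_t'\ \text{ onto }\ e^{2\pi it\varphi}H^2 .
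\]
Thus $\Pi_t=\one_{[t,\infty)}(D)$. By \eqref{eq:nev} we have $\Im\varphi(z)\ge\Im z$. Hence, for $t>0$,
\[
\Theta_t(z)=e^{2\pi it(\varphi(z)-z)}
\]
is a singular inner function, and its singular measure is a positive multiple of $\mu$.

\begin{lemma}\label{lem:order}
For $t\ge0$ we have $\Pi_t'\le\Pi_t$ and $\Pi'_{-t}\ge\Pi_{-t}$.
\end{lemma}

\begin{proof}
Since $\Theta_tH^2\subset H^2$, we have $e^{2\pi it\varphi}H^2\subset e^{2\pi itx}H^2$. Multiplying this inclusion by $e^{-2\pi it(\varphi+x)}$ gives $e^{-2\pi itx}H^2\subset e^{-2\pi it\varphi}H^2$.
\end{proof}

The equality cases rest on a standard fact \cite[Chapter II, Theorems 6.2 and 6.3]{G}: if a nonzero function in $H^2$ continues holomorphically across an open interval, then the measure of its singular inner factor vanishes on that interval.

\begin{lemma}\label{lem:singular}
Let $b>0$ and $0\ne F\in e^{2\pi ib\varphi}H^2$. If $F$ continues holomorphically across an open interval $\Gamma\subset\R$, then $\mu(\Gamma)=0$.
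\end{lemma}

\begin{proof}
The function $F$ belongs to $H^2$ and is divisible by $\Theta_b$. So its singular measure dominates a positive multiple of $\mu$.
\end{proof}

\section{Transport of the set to an interval}

We use the translation representation theorem of Sinai and Lax--Phillips \cite[Chapter II, Theorem 1.1]{LP}.

\begin{theorem}[Translation representation]\label{thm:LP}
Let $(V_t)_{t\in\R}$ be a strongly continuous unitary group on a separable Hilbert space $\mathcal H$. Let $\mathcal D$ be a closed subspace such that $V_t\mathcal D\subset\mathcal D$ for $t\ge0$, $\bigcap_tV_t\mathcal D=\{0\}$, and $\bigcup_tV_t\mathcal D$ is dense. Then there are a separable Hilbert space $\Nn$ and a unitary map from $\mathcal H$ onto $L^2(\R;\Nn)$ that carries $V_t$ to right translation by $t$ and $\mathcal D$ onto $L^2([0,\infty);\Nn)$.
\end{theorem}

Fourier transforms and multipliers act on $\Nn$-valued functions coordinatewise.

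\begin{proposition}\label{prop:W}
There are a separable Hilbert space $\Nn$ and a unitary operator $W:L^2(\R)\to L^2(\R;\Nn)$ with the following properties. For every bounded Borel function $g$ and every $t\in\R$,
\begin{equation}\label{eq:intertwine}
W\bigl((g\circ\varphi)\,u\bigr)=g\cdot Wu,\qquad W\,\Pi_t'=\one_{[t,\infty)}(D)\,W .
\end{equation}
In particular, $W$ maps $L^2(E)$ onto $L^2(I;\Nn)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:LP} to $\mathcal H=L^2(\R)$, $\mathcal D=H^2$ and $V_tu=e^{2\pi it\varphi}u$. The group is unitary because $\varphi$ is real almost everywhere, and $V_tH^2\subset H^2$ for $t\ge0$. By Lemma~\ref{lem:order},
\[
\bigcap_tV_tH^2\subset\bigcap_{t\ge0}e^{2\pi itx}H^2=\{0\},\qquad
\bigcup_tV_tH^2\supset\bigcup_{t\ge0}e^{-2\pi itx}H^2 ,
\]
and the last space is dense.

Let $W$ be the resulting unitary map followed by the inverse Fourier transform. It carries $V_t$ to multiplication by $e^{2\pi ity}$. Two unitarily equivalent groups have unitarily equivalent spectral measures, which gives the first identity. The operator $W$ also carries $V_tH^2$ onto the functions with spectrum in $[t,\infty)$, which gives the second. The last assertion is the case $g=\one_I$, by Lemma~\ref{lem:phi}.
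\end{proof}

\section{Completion of the proof of Theorem \ref{thm:rearr}}

\subsection{Return to a scalar function}

We need the continuous Fej\'er--Riesz theorem, in the form given by Boas and Kac \cite{BK}.

\begin{theorem}[Spectral factorization]\label{thm:BK}
Let $r\ge0$ be continuous and integrable on $\R$, and suppose that its inverse Fourier transform vanishes outside $[-\ell,\ell]$. Then $r=|\widehat v|^2$ for some $v\in L^2(I)$.
\end{theorem}

Let $0\ne u\in L^2(E)$ and $U=Wu\in L^2(I;\Nn)$. The function $\|\widehat U(\xi)\|_\Nn^2$ is continuous and integrable. Its inverse Fourier transform is $\int\langle U(y+\cdot),U(y)\rangle_\Nn\,dy$, which vanishes outside $[-\ell,\ell]$. We may therefore choose $u^\sharp\in L^2(I)$ with
\begin{equation}\label{eq:sharp}
|\widehat{u^\sharp}(\xi)|^2=\|\widehat U(\xi)\|_\Nn^2 .
\end{equation}
Then $\|u^\sharp\|_2=\|u\|_2$. By \eqref{eq:intertwine}, $\int_t^\infty|\widehat{u^\sharp}|^2=\|\Pi_t'u\|_2^2$, so
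\begin{equation}\label{eq:Delta}
\Delta_+(b)=\|\Pi_bu\|_2^2-\|\Pi_b'u\|_2^2,\qquad
\Delta_-(a)=\|\Pi'_{-a}u\|_2^2-\|\Pi_{-a}u\|_2^2 .
\end{equation}
Both are nonnegative for $a,b\ge0$, by Lemma~\ref{lem:order}.

\subsection{Zeros of the deficits}

Complex conjugation maps $H^2$ onto its orthogonal complement. Hence it maps the ranges of $\Pi_t$ and $\Pi_t'$ onto the kernels of $\Pi_{-t}$ and $\Pi'_{-t}$. By \eqref{eq:Delta}, the function $\Delta_-$ for $u$ equals the function $\Delta_+$ for $\overline u$. It is therefore enough to treat $\Delta_+$. Since $\Pi_b'\le\Pi_b$,
\[
\Delta_+(b)=\|\Pi_bu-\Pi_b'u\|_2^2 .
\]

Suppose that $\Delta_+(b)=\Delta_+(b')=0$ with $0<b<b'$. Then
\[
F=(\Pi_b-\Pi_{b'})u=(\Pi_b'-\Pi'_{b'})u .
\]
The first expression shows that $F$ is band-limited, hence entire. The second shows that $F\in e^{2\pi ib\varphi}H^2$ and $\|F\|_2^2=\int_b^{b'}|\widehat{u^\sharp}|^2$. This integral is positive, because $\widehat{u^\sharp}$ is a nonzero entire function. Lemma~\ref{lem:singular} gives $\mu=0$, so $E$ is an interval. This proves (1).

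Now let $E$ be a finite union of intervals, and suppose that $\Delta_+(b)=0$ with $b>0$. The function $F=\Pi_bu=\Pi_b'u$ lies in $e^{2\pi ib\varphi}H^2$, and it is nonzero for the same reason as before. For $z\in\C_+$,
\[
F(z)=\frac{e^{2\pi ibz}}{2\pi i}\int_E\frac{e^{-2\pi ibx}u(x)}{x-z}\,dx ,
\]
so $F$ continues holomorphically across $\R\setminus\overline E$. By Lemma~\ref{lem:singular}, $\mu$ has no mass there. The last assertion of Lemma~\ref{lem:phi} shows that $E$ is an interval. This proves (2) and Theorem~\ref{thm:rearr}.

\subsection{The indicator of the set}

Take $u=\one_E$ and $U=W\one_E$. By \eqref{eq:mean}, \eqref{eq:sharp} and the Cauchy--Schwarz inequality,
\[
\ell\le\Bigl\|\int_IU\Bigr\|_\Nn\le\ell^{1/2}\|U\|_2=\ell .
\]
Equality forces $U$ to be a constant unit vector on $I$. Thus one may take $(\one_E)^\sharp=\one_I$. Moreover, \eqref{eq:intertwine} and monotone convergence give
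\begin{equation}\label{eq:boole}
\int_Eg\circ\varphi=\int_Ig\qquad\text{for every Borel function }g\ge0,
\end{equation}
which recovers the measure-preserving property of $\varphi$.

\section{Proof of Theorem \ref{thm:main}}

In any dimension, if $|E|<\infty$ and $w$ is bounded with compact support, then $M_Ew(D)$ is a Hilbert--Schmidt operator. We use two consequences. First, $M_Ew(D)M_E$ is compact whenever $w$ is bounded and tends to zero at infinity. Second, a bounded sequence $(u_n)$ in $L^2(E)$ has a norm convergent subsequence whenever
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|\xi|>R}|\widehat{u_n}|^2=0 .
\end{equation}

\medskip
\textit{Step 1.} We prove the inequality. Modulation preserves $L^2(E)$, so we may assume that $\xi_0=0$. For $0<t<w(0)$, the set $\{w>t\}$ is a bounded interval containing $0$. Call its endpoints $-a_t$ and $b_t$. Integrating \eqref{eq:band} in $t$ gives
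\begin{equation}\label{eq:layers}
\int w|\widehat{u^\sharp}|^2-\int w|\widehat u|^2=\int_0^{w(0)}\bigl(\Delta_-(a_t)+\Delta_+(b_t)\bigr)\,dt\ge0 .
\end{equation}
Since $u^\sharp\in L^2(I)$ has the same norm as $u$, we obtain $\Con_w(E)\le\Con_w(I)$.

\medskip
\textit{Step 2.} Suppose that $\Con_w(E)=\Con_w(I)=\lambda$. We have $\lambda>0$, because $\widehat{\one_I}\neq0$ almost everywhere. By compactness there is a unit vector $u\in L^2(E)$ with $M_Ew(D)u=\lambda u$. For this $u$ the right side of \eqref{eq:layers} vanishes. So, for $t$ in a set $\mathcal T$ of full measure in $(0,w(0))$,
\[
\Delta_-(a_t)=\Delta_+(b_t)=0 .
\]
If $w$ does not have compact support, then $a_t$ or $b_t$ tends to infinity as $t\to0$. It then takes two distinct positive values on $\mathcal T$, and part (1) of Theorem~\ref{thm:rearr} shows that $E$ is an interval.

\medskip
\textit{Step 3.} It remains to treat compactly supported $w$. Then $f=w(D)u$ is entire, tends to zero on the real line, and equals $\lambda u$ on $E$. For any set $E'$ of measure $\ell$, \eqref{eq:C} and Step 1 give
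\[
\int_{E'}|f|^2\le\|M_{E'}w^{1/2}(D)\|^2\,\|w^{1/2}(D)u\|_2^2\le\lambda^2=\int_E|f|^2 .
\]
Thus $E$ maximizes $\int_{E'}|f|^2$ among sets of measure $\ell$. The function $|f|^2$ is real analytic, nonzero, and tends to zero at infinity, so each of its positive level sets is finite. By the bathtub principle, $E=\{|f|>\rho\}$ for some $\rho>0$, and this is a finite union of intervals. Since $w$ is not zero almost everywhere, $a_t+b_t>0$ for some $t\in\mathcal T$. Part (2) of Theorem~\ref{thm:rearr} finishes the proof. \qed

\begin{remark}
Theorem~\ref{thm:main} fails for weights with two peaks. Let $w_L=\one_{[-1,1]}+\one_{[L-1,L+1]}$, and let $L\to\infty$ with $2\ell L\in\mathbb N$. The kernel $\widehat{\one_I}(\xi-\eta)$ that couples the two bands tends to zero uniformly. Each band alone gives an operator of trace $2\ell$, so $\limsup\Con_{w_L}(I)\le2\ell$. On the other hand, let $E_L$ be the set of $x\in[0,2\ell]$ for which $Lx$ has fractional part less than $1/2$. It has measure $\ell$, and testing with $\one_{E_L}$ gives
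\[
\liminf\Con_{w_L}(E_L)\ge\frac1\ell\Bigl(\frac14+\frac1{\pi^2}\Bigr)\int_{-1}^1|\widehat{\one_{[0,2\ell]}}|^2 .
\]
As $\ell\to0$, the right side is asymptotic to $(2+8/\pi^2)\ell$.
\end{remark}

\section{Proof of Theorem \ref{thm:FK}}

\textit{Step 1.} We compare the energies. For $t>m(0)$, the set $\{m<t\}$ is a bounded interval containing $0$. Its endpoints $-a_t$ and $b_t$ tend to $-\infty$ and $+\infty$ with $t$. Write $\En_m(u)=\int_0^\infty\int_{\{m\ge t\}}|\widehat u|^2\,d\xi\,dt$. Then, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:energy}
\En_m(u)=\En_m(u^\sharp)+\int_{m(0)}^\infty\bigl(\Delta_-(a_t)+\Delta_+(b_t)\bigr)\,dt .
\end{equation}
By part (1) of Theorem~\ref{thm:rearr}, it follows that
\begin{equation}\label{eq:strict}
\En_m(u^\sharp)<\En_m(u)\quad\text{if $u\neq0$, $\En_m(u)<\infty$ and $E$ is not an interval.}
\end{equation}

\medskip
\textit{Step 2.} We treat $\Lambda_m$ and $T_m$. The two inequalities follow from \eqref{eq:energy}, the equality $\|u^\sharp\|_2=\|u\|_2$, and \eqref{eq:mean}.

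Since $m\to\infty$, sequences of bounded energy satisfy \eqref{eq:tight}. Together with Fatou's lemma, this shows that $\Lambda_m(E)$ is attained whenever it is finite. The value $\Lambda_m(I)$ is finite because $m$ has polynomial growth. It is positive because a minimizer has a nonzero entire Fourier transform. Hence $\Lambda_m(E)>0$, and a sequence of bounded energy in $L^2(E)$ is bounded in $L^2$ and has a convergent subsequence. As $|E|<\infty$, the convergence also holds in $L^q$ for $1\le q\le2$. So $T_m(E)$ and $S_{s,q}(E)$ are attained whenever they are positive. If equality holds for $\Lambda_m$ or $T_m$, we apply \eqref{eq:strict} to an extremal function and conclude that $E$ is an interval.

\medskip
\textit{Step 3.} Now let $m(\xi)=|2\pi\xi|^{2s}$. The case $q=2$ has been proved, so let $1\le q<2$. Take a nonzero $u\in L^2(E)$ of finite energy, and put $U=Wu$ and $\rho(y)=\|U(y)\|_\Nn$. For $\varepsilon>0$ let $g=(\rho+\varepsilon)^{q-2}$, a bounded function. H\"older's inequality, \eqref{eq:intertwine} and \eqref{eq:boole} give
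\begin{align*}
\int|u|^q&\le\Bigl(\int(g\circ\varphi)|u|^2\Bigr)^{q/2}\Bigl(\int_E(g\circ\varphi)^{-q/(2-q)}\Bigr)^{1-q/2}\\
&=\Bigl(\int_Ig\rho^2\Bigr)^{q/2}\Bigl(\int_I(\rho+\varepsilon)^q\Bigr)^{1-q/2}.
\end{align*}
Letting $\varepsilon\to0$, we obtain $\|u\|_q\le\|\rho\|_q$.

\medskip
\textit{Step 4.} Let $\mathcal G$ be the Green operator of $m(D)$ on $I$. That is, for $k\in L^2(I)$, the function $\mathcal Gk\in L^2(I)$ has finite energy and satisfies $\En_m(\mathcal Gk,v)=\langle k,v\rangle$ for all $v\in L^2(I)$ of finite energy. By Boggio's formula, which holds for every $s>0$ \cite{DG,AJS}, $\mathcal G$ is an integral operator with a nonnegative kernel. Write $S=S_{s,q}(I)$, and let $q'$ be the conjugate exponent. From
\[
\langle\mathcal Gk,k\rangle\le\|\mathcal Gk\|_q\|k\|_{q'}\le S^{1/2}\langle\mathcal Gk,k\rangle^{1/2}\|k\|_{q'}
\]
we get $\langle\mathcal Gk,k\rangle\le S\|k\|_{q'}^2$.

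Put $K=\rho^{q-2}U$, with $K=0$ where $\rho=0$, and let $k=\|K\|_\Nn\in L^2(I)$. Then $\|k\|_{q'}\le\|\rho\|_q^{q-1}$. Positivity of the kernel gives $\langle\mathcal GK,K\rangle\le\langle\mathcal Gk,k\rangle$. By the Cauchy--Schwarz inequality for the energy form,
\[
\|\rho\|_q^q=\langle U,K\rangle\le\En_m(U)^{1/2}\langle\mathcal GK,K\rangle^{1/2}\le\En_m(U)^{1/2}S^{1/2}\|\rho\|_q^{q-1}.
\]
Since $\En_m(U)=\En_m(u^\sharp)$ by \eqref{eq:sharp}, we conclude that
\[
\|u\|_q^2\le\|\rho\|_q^2\le S\,\En_m(u^\sharp)\le S\,\En_m(u).
\]
This proves $S_{s,q}(E)\le S_{s,q}(I)$. The equality case follows from \eqref{eq:strict}, applied to an extremal function. \qed

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

Write $E=\{x:|x|^2\in G\}$, where $G\subset(0,\infty)$ has measure $\ell$, and let $B=\{x:|x|^2<\ell\}$. Let $P_t$ be the orthogonal projection onto the functions with spectrum in the disc of radius $t$. In Steps 1--4 we assume that
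\[
G=\bigcup_{j=1}^n(\alpha_j,\beta_j),\qquad 0\le\alpha_1<\beta_1<\dots<\alpha_n<\beta_n .
\]

\medskip
\textit{Step 1.} We replace $\varphi$ by a matrix pencil. There is a partial fraction expansion
\[
\prod_{j=1}^n\frac{\beta_j-\sigma}{\alpha_j-\sigma}=1+\ell\sum_{j=1}^n\frac{v_j^2}{\alpha_j-\sigma},\qquad v_j>0,
\]
because interlacing makes all the coefficients positive. Let $v=(v_1,\dots,v_n)$ and
\[
A=\operatorname{diag}(\alpha_1,\dots,\alpha_n),\qquad M(y)=A+y\,vv^{\mathsf T}.
\]
For $y>0$, the eigenvalues of $M(y)$ are the roots of $1+y\sum_jv_j^2/(\alpha_j-\sigma)=0$. There is exactly one root $\sigma_j(y)$ in each interval $(\alpha_j,\alpha_{j+1})$, where $\alpha_{n+1}=\infty$. It increases strictly with $y$, and $\sigma_j(0+)=\alpha_j$, $\sigma_j(\ell)=\beta_j$. If $e_j(y)$ is a corresponding unit eigenvector, then $\sigma_j'(y)=|\langle v,e_j(y)\rangle|^2$. Thus $\sigma_j(y)\in G$ precisely when $y<\ell$. For every Borel function $k\ge0$, a change of variables gives
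\begin{equation}\label{eq:average}
\int_0^\ell\langle k(M(y))v,v\rangle\,dy=\int_Gk,\qquad
\int_0^\infty\langle k(M(y))v,v\rangle\,dy\le\int_0^\infty k .
\end{equation}

\medskip
\textit{Step 2.} We construct a contraction. For $f\in L^2(\R^2)$ and $0<\theta<\pi$, define $p_\theta$ and $q_\theta$ on $(0,\infty)$ by
\[
f(r\cos\theta,r\sin\theta)=p_\theta(r^2)+r\,q_\theta(r^2),\qquad r\in\R\setminus\{0\}.
\]
Put $k_\theta(\sigma)=|p_\theta(\sigma)|^2+\sigma|q_\theta(\sigma)|^2$. In polar coordinates, $\|f\|_2^2=\int_0^\pi\int_0^\infty k_\theta\,d\sigma\,d\theta$. Let $\Nn=L^2((0,\pi);\C^{2n+1})$ and, with $M=M(|x|^2)$, define $Vf:\R^2\to\Nn$ by
\[
(Vf)(x)(\theta)=\pi^{-1/2}\Bigl(p_\theta(M)v,\ A^{1/2}q_\theta(M)v,\ (x_1+ix_2)\langle q_\theta(M)v,v\rangle\Bigr).
\]
The squared lengths of the last two entries add up to $\langle Mq_\theta(M)v,q_\theta(M)v\rangle$. Hence
\[
\|(Vf)(x)\|_\Nn^2=\frac1\pi\int_0^\pi\langle k_\theta(M(|x|^2))v,v\rangle\,d\theta .
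\]
By \eqref{eq:average}, $V$ is a contraction from $L^2(\R^2)$ into $L^2(\R^2;\Nn)$. By Step 1 it satisfies $VM_E=M_BV$, and it is isometric on $L^2(E)$. Consequently,
\begin{equation}\label{eq:pairing}
\langle Vu,Vf\rangle=\langle u,f\rangle\qquad\text{for }u\in L^2(E),\ f\in L^2(\R^2).
\end{equation}

\medskip
\textit{Step 3.} We show that $V$ does not enlarge the band. Suppose that $f=P_tf$. The Taylor coefficients of $r\mapsto f(r\cos\theta,r\sin\theta)$ satisfy $|c_j|\le\|\widehat f\|_1(2\pi t)^j/j!$. So $p_\theta$ and $q_\theta$ are entire, and for every square matrix $X$,
\[
\|p_\theta(X)\|+\|q_\theta(X)\|\le C\exp\bigl(2\pi t\|X\|^{1/2}\bigr),
\]
uniformly in $\theta$. For $z\in\C^2$ we have $\|M(z_1^2+z_2^2)\|\le\|A\|+\|v\|^2|z|^2$, and $\|v\|=1$, as one sees by letting $\sigma\to\infty$ in the partial fraction expansion. Therefore each scalar coordinate of $Vf$ is square integrable and extends to an entire function bounded by $C(1+|z|)e^{2\pi t|z|}$.

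Fix a real unit vector $\omega$. The one-dimensional Paley--Wiener theorem, applied on almost every line parallel to $\omega$, places the spectrum of this coordinate in the strip $|\xi\cdot\omega|\le t$. Intersecting these strips over a countable dense set of directions gives $P_tVf=Vf$.

\medskip
\textit{Step 4.} Let $u\in L^2(E)$, and apply \eqref{eq:pairing} with $f=P_tu$. By Steps 2 and 3,
\[
\|P_tu\|_2^2=\langle Vu,Vf\rangle=\langle P_tVu,Vf\rangle\le\|P_tVu\|_2\,\|P_tu\|_2 .
\]
Thus $\|P_tu\|_2\le\|P_tVu\|_2$ for all $t$. The superlevel sets of $w$ are centered discs, and each coordinate of $Vu$ is supported in $B$. It follows that
\[
\int w|\widehat u|^2\le\int w\,\|\widehat{Vu}\|_\Nn^2\le\Con_w(B)\|Vu\|_2^2=\Con_w(B)\|u\|_2^2 .
\]

\medskip
\textit{Step 5.} We remove the restriction on $G$. For integrable $w$, the Hilbert--Schmidt bound and \eqref{eq:C} give
\[
\bigl|\Con_w(E)^{1/2}-\Con_w(E')^{1/2}\bigr|\le\Bigl(|E\triangle E'|\int w\Bigr)^{1/2}.
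\]
Approximating $G$ in measure by finite unions of intervals, and the disc by the corresponding discs, proves $\Con_w(E)\le\Con_w(B)$ for such $w$. A general $w$ is the uniform limit of the compactly supported weights $(w-\varepsilon)_+$.

\medskip
\textit{Step 6.} Finally, let $m_R=\min(m,R)$ for large $R$, and apply Step 5 to $w=R-m_R$. This gives
\[
\Lambda_m(E)\ge R-\Con_{R-m_R}(E)\ge R-\Con_{R-m_R}(B)=\Lambda_{m_R}(B).
\]
The right side increases to a limit $L\le\Lambda_m(B)<\infty$. Choose unit vectors $u_R\in L^2(B)$ with $\En_{m_R}(u_R)\to L$ as $R\to\infty$. They satisfy \eqref{eq:tight}, so a subsequence converges to a unit vector $u\in L^2(B)$. For each fixed $R'$ we have $\En_{m_{R'}}(u)\le L$, and monotone convergence gives $\En_m(u)\le L$. Hence $L=\Lambda_m(B)$, and $\Lambda_m(E)\ge\Lambda_m(B)$. \qed

\end{document}
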